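\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{defn}{Definition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\tO}{\tilde O}

\begin{document}
\title[Orthogonal Mates for Simple Groups]{Polynomially Many Orthogonal Mates for the Cayley Tables of Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Hall-Paige theorem, the Cayley table of a finite group has an orthogonal mate exactly when the Sylow 2-subgroups are trivial or noncyclic. We prove that the Cayley table of every sufficiently large simple or almost simple group of order $n$ has at least $n^c$ mutually orthogonal mates, where $c>0$ is an absolute constant. This is best possible apart from the value of $c$. We also show that a group satisfying the Hall-Paige condition has $k$ such mates as soon as it contains a noncyclic elementary abelian subgroup whose order exceeds a fixed power of $k\log n$.
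\end{abstract}
\maketitle

\section{Introduction}
Throughout, groups are finite and logarithms are to base $2$. Following Wilcox \cite{Wilcox}, we call a group \emph{good} if its Sylow 2-subgroups are trivial or noncyclic. We write MOLS for mutually orthogonal latin squares. For a nontrivial group $G$, let $\mu(G)$ be the largest $k$ such that the Cayley table of $G$ belongs to a set of $k+1$ MOLS. Then
\[
  0\leq\mu(G)\leq|G|-2,
\]
and $\mu(G)\geq1$ precisely when $G$ has a complete mapping.

There are two basic existence results. The first was conjectured by Hall and Paige \cite{HP}. Wilcox reduced it to simple groups and dealt with those of Lie type, and Evans and Bray settled the remaining cases.
\begin{prop}[\cite{HP,Wilcox,Evans09,Bray}]\label{hp}
We have $\mu(G)\geq1$ if and only if $G$ is good.
\end{prop}
The second, due to Chowla, Erd\H{o}s and Straus, gives many more squares, but does not let us prescribe any of them.
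\begin{prop}[\cite{CES}]\label{ces}
There is a constant $\gamma>0$ such that there are at least $n^\gamma$ MOLS of every sufficiently large order $n$.
\end{prop}
One would like a common strengthening: is $\mu(G)\geq|G|^c$ for every large good group? Little has been known about this for the groups that made Proposition \ref{hp} difficult. Lower bounds for $\mu(G)$ usually come from mutually orthogonal orthomorphisms \cite{EvansBook}. For insoluble groups, the improvements on Proposition \ref{hp} known to us concern $SL_2(q)$ and $GL_d(q)$ with $q$ even, and groups built from these \cite{EvansGL}. More recent work counts complete mappings \cite{EMM}, or finds them between random or dense subsets \cite{MP,LWZ}.

We will show that the answer is yes for all simple and almost simple groups (Theorem \ref{main}). For an arbitrary good group, we bound $\mu(G)$ from below in terms of its noncyclic elementary abelian subgroups (Theorem \ref{rank}). We do not answer the question for all good groups; in particular, the method says nothing about cyclic groups. Also, our squares need not arise by permuting the columns of the Cayley table, so we obtain no bound on the number of mutually orthogonal orthomorphisms.

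In Section \ref{sec:dbl} we reduce the problem to one about an array of double cosets, in which most entries are repeated many times in each row (see Proposition \ref{lift}). The use of double cosets was suggested by Section 3 of \cite{Wilcox}.

In Section \ref{sec:lat} we show that every small error in a solution of the new problem is a combination of a sparse, fixed family of corrections. In Section \ref{sec:bal} we construct an approximate solution in which all these corrections are available, and so obtain an exact one (see Proposition \ref{balanced}). Fixing a sparse family of corrections in advance is in the spirit of Montgomery's distributive absorption \cite{Mont}. Sparse partial MOLS are completed in \cite{BKLOT} for a fixed number of squares. We need polynomial dependence on that number, so we use the linear space construction of Bose, Shrikhande and Parker \cite{BSP} instead.

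Finally, in Section \ref{sec:simple} we choose the subgroups. Only the last theorem depends on the classification of finite simple groups.

\section{Reduction to Double Cosets}\label{sec:dbl}
Let $G$ have order $n>1$, let $H$ and $K$ be subgroups of the same order $h$, and put $m=n/h$. Let $\cD$ be the set of double cosets $HgK$, and put $r_D=|D|/h$ for $D\in\cD$. Let $F$ be the $m\times m$ array with rows indexed by the cosets $Hx$, columns indexed by the cosets $yK$, and entries
\[
  F(Hx,yK)=HxyK.
\]
The entry of $F$ in a cell is the \emph{type} of the cell. Each type $D$ occurs $r_D$ times in every row and in every column.

We will place latin squares on the cells of $F$, and we refer to their symbols as \emph{colours}. Such a square is \emph{balanced} if, for every $D$, each colour appears in exactly $r_D$ cells of type $D$.

Fix a representative $g_D$ of each $D$, and give the cell $(u,v)\in H\times K$ the entry $ug_Dv$. We say $D$ is \emph{$k$-split} if there are $k$ MOLS on $H\times K$ with the following property. The symbols of each square can be partitioned into classes, so that the cells carrying the symbols of any one class contain each element of $D$ exactly once as an entry. Each class then has $r_D$ symbols.

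\begin{prop}\label{lift}
Suppose every $D\in\cD$ is $k$-split, and there are $k$ balanced MOLS. Then $\mu(G)\geq k$.
\end{prop}
\begin{proof}
We use a twisted form of the usual product construction. Let $f_1,\ldots,f_k$ be the balanced squares, and let $L_1^D,\ldots,L_k^D$ be the squares which split $D$. Label the symbols of $L_a^D$ by $\Z_h$, in such a way that the classes are the cosets of the subgroup $R_D\subseteq\Z_h$ of order $r_D$. For each $a$, $D$ and colour $c$, there are $r_D$ cells $e$ of type $D$ with $f_a(e)=c$. Assign to them distinct elements $t_a(e)\in R_D$.

Write each cell $e$ of type $D$ as $(Hx,yK)$ with $xy=g_D$. For $u\in H$ and $v\in K$, define
\[
  L_a(ux,yv)=\bigl(f_a(e),\;L_a^D(u,v)+t_a(e)\bigr).
\]
Then $L_a$ is a latin square on $G\times G$. If $a\neq b$, the first components of $L_a$ and $L_b$ determine $e$, and the second components then determine $(u,v)$. So the $L_a$ are mutually orthogonal.

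Now fix a symbol $(c,j)$ of $L_a$, and a type $D$. The Cayley table has entry $ug_Dv$ in the cell $(ux,yv)$. Hence the entries in $D$ which occur with $(c,j)$ are the $ug_Dv$ with $L_a^D(u,v)=j-t$, where $t$ runs once through $R_D$. Since $j-R_D$ is a class, each element of $D$ occurs once. Thus $L_a$ is orthogonal to the Cayley table.
\end{proof}

We give two criteria for $D$ to be $k$-split. Write $g=g_D$ and $S_D=H\cap gKg^{-1}$, so that $r_D=h/|S_D|$. The cells with the same entry as $(u,v)$ are
\begin{equation}\label{fibre}
  (u\sigma,\;g^{-1}\sigma^{-1}gv)\hspace{10mm}\text{for }\sigma\in S_D.
\end{equation}

\begin{lem}\label{elab}
Suppose $H$ and $K$ are elementary abelian and $h\geq k+2$. Then every $D$ is $k$-split.
\end{lem}
\begin{proof}
The map $\sigma\mapsto g^{-1}\sigma g$ on $S_D$ extends to an isomorphism $H\rightarrow K$. We may therefore identify both groups with the additive group of $\F_h$, so that (\ref{fibre}) becomes $(u+\sigma,v-\sigma)$. Take the squares $u+\beta v$ for $k$ values $\beta\neq0,1$. On the cells (\ref{fibre}), such a square runs once through a coset of $(1-\beta)S_D$. For the classes, take any partition of $\F_h$ into transversals of this subgroup.
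\end{proof}

\begin{lem}\label{div}
Suppose $h=h_1h_2$, where $|S_D|$ divides both factors, and there are $k$ MOLS of each of the orders $h_1$ and $h_2$. Then $D$ is $k$-split.
\end{lem}
\begin{proof}
Put $s=|S_D|$. Give the elements of $H$ coordinates $u=(u_0,u_1,u_2)$ in $\Z_s\times\Z_{h_1}\times\Z_{h_2/s}$, so that the cosets $uS_D$ are obtained by varying $u_0$. Do the same for $K$ and the cosets $g^{-1}S_Dgv$. Let $A_a$ and $B_a$ be MOLS of orders $h_2$ and $h_1$, the latter with symbol set $\Z_s\times\Z_{h_1/s}$. The squares
\[
  L_a(u,v)=\Bigl(A_a\bigl((u_0,u_2),(v_0,v_2)\bigr),\;B_a(u_1,v_1)+(u_0,0)\Bigr)
\]
are latin and mutually orthogonal, as in Proposition \ref{lift}. Define the class of a symbol to be the $\Z_s$-component of its second coordinate. On the cells (\ref{fibre}), the pair $(u_1,v_1)$ is constant while $u_0$ runs through $\Z_s$. So exactly one of these cells belongs to each class.
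\end{proof}

\section{Lattice Results}\label{sec:lat}
The following assumptions are in force in this section and the next. Let $k\geq2$ and $\ell=k\log n$. Let $\lambda\geq\ell^C$, where $C$ is a large absolute constant, and put
\[
  \theta=\lambda^{-1/3}.
\]
Call a type $D$, and any cell of that type, \emph{small} if $r_D<\lambda$ and \emph{large} otherwise. We assume
\begin{equation}\label{few}
  \sum_{D\text{ small}}r_D\leq m/\lambda.
\end{equation}
In particular some type is large, so $m\geq\lambda$. A uniformly random element of $G$ lies in $D$ with probability $r_D/m$, and so lies in a small double coset with probability at most $1/\lambda$.

We write $\tO(X)$ for a quantity of absolute value at most $\ell^AX$, where $A$ is an absolute constant independent of $C$. The constant $C$ is chosen last. Thus any quantity $\tO(\theta^{1/2})$ which arises may be taken smaller than any given positive constant.

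We will often use the following form of Chernoff's bound. Suppose random variables $X_i\in[0,R]$ are revealed in turn, and the sum of their conditional expectations is always at most $E$. Since $e^x\leq1+2x$ on $[0,1]$, we have
\begin{equation}\label{chernoff}
  \Pr\Bigl(\sum X_i\geq2E+tR\Bigr)\leq e^{-t}.
\end{equation}
We always have $R=\tO(1)$, and we take $t=10\log(km)$, which permits a union bound over all squares, types and colours.

Let $\cC_N$ be the digraph on $\Z_N$ with arcs $(w,w+2^i)$ for $1\leq2^i<N$. For a function $f$ on the arcs, let $\partial f(w)$ be its sum over the arcs leaving $w$ minus its sum over the arcs entering $w$.

\begin{lem}\label{flow}
There is a linear map $\Psi$, from real functions $u$ on $\Z_N$ with sum zero to real functions on the arcs of $\cC_N$, such that $\partial\Psi u=u$ and $\|\Psi u\|_\infty\leq\|u\|_\infty$. If $u$ is integral, then there is an integral $f$ with $\partial f=u$ and $\|f-\Psi u\|_\infty\leq1$.
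\end{lem}
\begin{proof}
For each $w$ and each $0\leq t<N$, send the amount $u(w)/N$ from $w$ to $w+t$, along the path which adds the binary digits of $t$ in increasing order. For fixed $t$, an arc lies on at most one of these $N$ paths. This gives $\Psi$. The last statement is the integrality theorem for network flows.
\end{proof}

Let $G'$ be the derived subgroup, and let $Q$ be the abelian group $G/G'HK$, written additively. Each $D\in\cD$ has an image $\pi(D)\in Q$. Write $[D]$, or $[g]$ for any $g\in D$, for the standard basis vectors of $\Z^\cD$. Define a homomorphism
\[
  \psi:\Z^\cD\rightarrow\Z\oplus Q,\hspace{10mm}\psi[D]=(1,\pi(D)).
\]
Let $\Lambda$ be the group of vectors in $\ker\psi$ which vanish on all small types.

\begin{lem}\label{gens}
There is a family $\cV$ of $\tO(m/\lambda)$ vectors in $\Lambda$ with the following properties.
\begin{enumerate}
\item[(i)] Each $v\in\cV$ has $\|v\|_1=\tO(1)$, and $\sum_{v\in\cV}|v(D)|=\tO(r_D/\lambda)$ for each $D$.
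\item[(ii)] If $t\geq1$, and $f\in\Lambda$ satisfies $|f(D)|\leq tr_D/\lambda$ for all $D$, then $f$ is an integer combination of $\cV$ with coefficients $\tO(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $Q$ as a direct sum of nontrivial cyclic groups. Form a list $S$ of $O(\log n)$ elements of $\Z\oplus Q$ as follows. It contains $(1,0)$, and for each summand $\langle b\rangle$ of order $d$ it contains the elements $(0,2^ib)$ with $1\leq2^i\leq d$. Let $R$ be the kernel of the natural map $\Z^S\rightarrow\Z\oplus Q$. For one summand, let $\epsilon_i$ be the basis vectors of $\Z^S$, and write $d=\sum d_i2^i$ in binary. Call the vectors $2\epsilon_i-\epsilon_{i+1}$ and $\sum d_i\epsilon_i$ \emph{basic relations}.

Any $x\in R$ is an integer combination of basic relations with coefficients $\tO(\|x\|_1)$. Indeed, on each summand $\sum x_i2^i=Md$ with $|M|\leq\|x\|_1$. After subtracting $M\sum d_i\epsilon_i$, we may suppose $\sum x_i2^i=0$. The coefficient of $2\epsilon_i-\epsilon_{i+1}$ is then the integer $2^{-i-1}\sum_{j\leq i}x_j2^j$.

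List the large types as $D_j$ for $j\in\Z_J$, repeating each $D$ exactly $\lceil r_D/\lambda\rceil$ times. Thus $J\leq2m/\lambda$. Choose $\sigma_j\in\{0,1\}^S$ with image $\psi[D_j]$. For each $j\in\Z_J$ and $s\in S$, put
\[
  z_{j,s}=\begin{cases}
    [u]+[u']-[uu']&\text{if }s=(1,0),\\
    [ug_s]-[u]&\text{otherwise},
  \end{cases}
\]
where $g_s\in G$ maps to the second component of $s$. Here $u$ and $u'$ are chosen at random, independently for each $(j,s)$, and uniformly subject to all terms being of large type. Then $\psi(z_{j,s})=s$. Each term has type $D$ with probability at most $2r_D/m$. By (\ref{chernoff}), we may fix a choice in which each large $D$ occurs in $\tO(r_D/\lambda)$ terms altogether.

Let $Z_j:\Z^S\rightarrow\Z^\cD$ be the linear map sending the basis vector $s$ to $z_{j,s}$. Let $\cV$ consist of the vectors
\[
  [D_j]-Z_j\sigma_j,\hspace{10mm}Z_j\rho,\hspace{10mm}z_{j,s}-z_{j',s},
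\]
where $\rho$ is a basic relation and $(j,j')$ is an arc of $\cC_J$. These lie in $\Lambda$, and each $z_{j,s}$ is used $\tO(1)$ times, so (i) holds.

For (ii), write $f=\sum_jf_j[D_j]$ with integers $|f_j|\leq t+1$. The vector $\sum_jf_j\sigma_j$ lies in $R$, so it equals $\sum_\rho t_\rho\rho$ with $t_\rho=\tO(tJ)$. Write $t_\rho=\sum_jt_{\rho,j}$ with integers $t_{\rho,j}=\tO(t)$, and put $x_j=f_j\sigma_j-\sum_\rho t_{\rho,j}\rho$. Then
\[
  f=\sum_jf_j\bigl([D_j]-Z_j\sigma_j\bigr)+\sum_{j,\rho}t_{\rho,j}Z_j\rho+\sum_{s}\sum_jx_j(s)z_{j,s}.
\]
We have $\sum_jx_j=0$ and $x_j(s)=\tO(t)$. By Lemma \ref{flow}, each sum $\sum_jx_j(s)z_{j,s}$ is an integer combination of the vectors $z_{j,s}-z_{j',s}$ with coefficients $\tO(t)$.
\end{proof}

We will have one error vector for each colour. The next result removes all of them at once.

\begin{prop}\label{route}
Suppose $e:\Z_m\rightarrow\Lambda$ has sum zero, and $|e(c)(D)|\leq\theta r_D$ for all $c$ and $D$. Then $e=\partial f$, where the value of $f$ on each arc of $\cC_m$ is an integer combination of $\cV$ with coefficients $\tO(\theta\lambda)$.
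\end{prop}
\begin{proof}
By Lemma \ref{gens}, the family $\cV$ generates $\Lambda$. So we can write $e(c)=\sum_vx_v(c)v$, where each $x_v$ is an integral function with sum zero: choose the coefficients for all values of $c$ but one, and let these determine the rest. By Lemma \ref{flow}, choose integral $y_v$ with $\partial y_v=x_v$ and $\|y_v-\Psi x_v\|_\infty\leq1$. Put $f=\sum_vy_vv$, so that $\partial f=e$.

By linearity, $\sum_vv(D)\Psi x_v$ is the image under $\Psi$ of the function $c\mapsto e(c)(D)$. Hence on any arc, the $D$-coordinate of $f$ has absolute value at most
\[
  \theta r_D+\sum_v|v(D)|\leq2\theta r_D.
\]
Now apply Lemma \ref{gens}(ii) on each arc, with $t=2\theta\lambda$.
\end{proof}

It remains to express the vectors of $\cV$ in terms of $F$. A \emph{rectangle} is a quadruple $(u,us,u's,u')$ of elements of $G$, and its \emph{value} is
\[
  [u]-[us]+[u's]-[u'].
\]
Interchanging $u$ and $u'$ negates the value. If $s\in K$ or $u'u^{-1}\in H$, the value is zero. The rectangle is \emph{proper} if neither of these holds and its four entries have large types.

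Given a proper rectangle and any $x\in G$, consider the two rows $Hx$, $Hu'u^{-1}x$ and the two columns $x^{-1}uK$, $x^{-1}usK$. They form a $2\times2$ subarray of $F$ whose types are those of the rectangle. We call it a \emph{placement} of the rectangle. If $x$ is uniformly random, then each of these rows and columns is uniformly distributed, and each of the four cells is uniform among the cells of its type.

The next proof uses commutators in a similar way to \cite{MP,LWZ}.

\begin{lem}\label{rect}
Each $v\in\cV$ can be written as the sum of the values of between $k$ and $\tO(1)$ proper rectangles, so that each large $D$ contains $\tO(r_D/\lambda)$ of the entries of all these rectangles, counted with multiplicity.
\end{lem}
\begin{proof}
Write $v=\sum_{i=1}^w([g_i]-[g_i'])$ with $2w=\|v\|_1$. The product $\prod g_i(g_i')^{-1}$ lies in $G'HK$. After changing $g_1$ within its double coset, we may suppose it lies in $G'$. By a theorem of Gallagher \cite{Gall}, every element of $G'$ is a product of $t$ commutators if $4^t\geq|G'|$. Appending commutators therefore gives a word of length $\tO(1)$ which equals $1$ in $G$.

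In the group ring $\Z G$, a rectangle corresponds to the element $(u-u')(1-s)$. Apply the identity
\[
  (ab-1)=(a-1)+(b-1)+(1-a)(1-b)
\]
along the word, and apply it with $b=a^{-1}$ to remove inverses. The letters of the commutators cancel, and we find that $\xi=\sum(g_i-g_i')$ is a sum of $\tO(1)$ rectangles. For any $x\in G$, we have
\[
  \xi=x\xi+\sum_i(g_i-xg_i)(1-g_i^{-1}g_i').
\]
This writes $\xi$ as a sum of $\tO(1)$ rectangles, whose entries are the $g_i$ and $g_i'$, once each, and elements $xg$ with $g$ independent of $x$.

Choose $x$ uniformly, subject to all entries having large type. Discard the rectangles which are not proper, as these have value zero. Then add $k$ uniformly random proper rectangles and their negatives. Each random entry lies in $D$ with probability at most $2r_D/m$. Doing this independently for each $v$, we obtain the result from (\ref{chernoff}) and Lemma \ref{gens}(i).
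\end{proof}

\section{Construction of Balanced Squares}\label{sec:bal}
We first colour the small cells, then build in the corrections, and then colour the remaining cells at random. We need one more concentration inequality.

\begin{lem}[\cite{McD} Theorem 1.1]\label{mcd}
Let $Z\geq0$ be determined by independent random variables and an independent uniformly random permutation. Suppose that changing one variable, or interchanging two values of the permutation, changes $Z$ by at most $b$. Suppose also that whenever $Z=z$, there are at most $rz$ variables and values of the permutation which by themselves force $Z\geq z$. If $M$ is a median of $Z$, then
\[
  \Pr(|Z-M|\geq t)\leq4\exp\left(-\frac{t^2}{16rb^2(M+t)}\right).
\]
\end{lem}
In particular, if $b$ and $r$ are $\tO(1)$, then $Z=\E Z+\tO(1+\sqrt{\E Z})$ except with probability $(km)^{-10}$.

By K\"onig's theorem, the cells of each type $D$ can be partitioned into $r_D$ sets, each meeting every row and column once. Fix such partitions, and call the $m$ resulting sets \emph{layers}.

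\begin{lem}\label{ident}
The rows and the columns of $F$ can both be labelled by $\Z_m$, so that no diagonal cell is small, and each layer has at most $2\theta m$ cells $(y,z)$ whose transpose $(z,y)$ is small.
\end{lem}
\begin{proof}
Identify the rows with the columns by a uniformly random bijection. By (\ref{few}), the number of cells in a given layer with small transpose has expectation at most $1+2m/\lambda$. Lemma \ref{mcd} applies to it with $b=4$ and $r=2$. The number of small diagonal cells has expectation at most $m/\lambda$. So there is a bijection for which the former numbers are all at most $\theta m$, and the latter is at most $2m/\lambda$.

If $(y,y)$ is small, choose $z$ with $(y,z)$ and $(z,y)$ large, and interchange the labels of columns $y$ and $z$. Repeating this removes all small diagonal cells, and changes the count in each layer by at most $8m/\lambda\leq\theta m$.
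\end{proof}

From now on rows, columns and colours are all elements of $\Z_m$, which we call \emph{points}. The $k+2$ \emph{coordinates} of a cell are its row, its column and its colours in the $k$ squares. A \emph{filling} of a graph assigns $k$ colours to each cell $(y,z)$ with $yz$ an edge, so that any two coordinates run through the ordered edges exactly once. A union of fillings of edge-disjoint graphs is a filling. A filling of a complete graph becomes a set of $k$ MOLS when each diagonal cell $(y,y)$ is given the colour $y$ in every square.

Conversely, $k+1$ MOLS yield $k$ idempotent MOLS, and so a filling of a complete graph. By Proposition \ref{ces}, every complete graph on more than a fixed power of $k$ points has a filling. Other graphs will be filled using the next lemma. Recall that a linear space is a family of subsets, called lines, such that each pair of points lies in exactly one line.

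\begin{lem}\label{lin}
Let $L\geq2$ and $t\geq1$ be integers.
\begin{enumerate}
\item[(i)] If $v\geq100L^2$ and $0\leq s\leq L$, there is a linear space on $v$ points consisting of a given $s$-subset and of proper subsets of size at least $L$.
\item[(ii)] If $v\geq L$, there is a linear space on $v$ points with all line sizes in $[L,100L^2)$.
\item[(iii)] If a graph on $v\geq10^6t^2L^4$ points has at most $t$ nonisolated vertices, then its complement is an edge-disjoint union of complete graphs on at least $L$ points.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), choose a prime $p$ between $v/4L$ and $v/2L$, so that $p\geq25L$. In the affine plane of order $p$, take $L$ whole vertical lines and $s$ points of another. Distribute the remaining $v-Lp-s$ points as evenly as possible over $3L$ further vertical lines, so that each receives between $L$ and $p$ of them. Every nonvertical line contains at least $L$ of the chosen points, so restricting the plane to these points gives (i). Repeated use of (i) with $s=0$ gives (ii).

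For (iii), take a linear space with line sizes in $[100L^2,10^6L^4)$. We can greedily choose $t$ points, no three collinear, and place the nonisolated vertices among them. Each line then contains at most one edge. Apply (i) with $s=2$ to the lines which contain one.
\end{proof}

Choose an odd prime $q=O(k^4)$ and elements $\beta_1,\ldots,\beta_k\in\F_q$ such that the set
\[
  W=\{0,1\}\cup\{\beta_a,\,1-\beta_a\mid1\leq a\leq k\}
\]
has $2k+2$ elements, and
\begin{equation}\label{generic}
  u+\beta_a(v-u)\notin W\hspace{5mm}\text{for all }a\text{ and all distinct }u,v\in W\text{ with }\{u,v\}\neq\{0,1\}.
\end{equation}
This is possible because we need only avoid the zeros of $O(k^4)$ nonzero polynomials of degree at most $2$ in the $\beta_a$. Those arising from (\ref{generic}) are nonzero since $v-u$ is nonconstant.

A \emph{clique} is an injection $\phi$ from a subset of $\F_q$ into $\Z_m$. It \emph{covers} the cells $(\phi(u),\phi(v))$ with $u\neq v$. It gives such a cell the colour
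\begin{equation}\label{colour}
  \phi\bigl(u+\beta_a(v-u)\bigr)
\end{equation}
in square $a$, whenever this is defined. The clique is \emph{complete} if its domain is $\F_q$, and then (\ref{colour}) is a filling of the complete graph on its image. A \emph{packing} is a family of cliques, no two of which cover the same cell. The covered cells of a packing are the ordered edges of a graph, which we denote by $\Gamma$.

\begin{lem}\label{small}
There is a packing with the following properties.
\begin{enumerate}
\item[(i)] Every small cell is covered and has all its colours. In each square, each colour appears in exactly $r_D$ cells of each small type $D$.
\item[(ii)] No large cell has any colour.
\item[(iii)] Each point lies in at most $(k+2)m/\lambda$ cliques, and at most $4\theta r_Dm$ cells of each large type $D$ are covered.
\end{enumerate}
\end{lem}
\begin{proof}
For each unordered pair $\{y,z\}$ with $(y,z)$ small, start a clique with $\phi(0)=y$ and $\phi(1)=z$. We must choose the points $\phi(\beta_a)$, and also the points $\phi(1-\beta_a)$ if $(z,y)$ is small too. We will do so in such a way that, in each square, the $m$ cells of each small layer have distinct colours. This gives (i), and (ii) follows from (\ref{generic}). There are at most $m/\lambda$ small layers, so the first part of (iii) holds throughout, and $\Gamma$ always has maximum degree $\tO(\theta^3m)$.

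Call a large type $D$ \emph{full} if at least $3\theta r_Dm$ of its cells are covered. By Lemma \ref{ident}, no type is full at the start. Counting covered cells shows that the sum of $r_D$ over the full types is always $\tO(\theta^2m)$. Call a pair of points \emph{forbidden} if it is an edge of $\Gamma$, or if one of its two cells has full type. Each point lies in $\tO(\theta^2m)$ forbidden pairs. Every step below avoids the pairs which are forbidden when it begins, and covers at most $2(k+1)m$ new cells. Since this is at most $\theta r_Dm$ for large $D$, the second part of (iii) will follow.

First treat the small cells with small transpose, choosing one colour in each step. The new point must lie outside the clique, must form no forbidden pair with a point of the clique, and must differ from the colours already used on this layer in this square. By Lemma \ref{ident}, this excludes at most $\tO(\theta^2m)+2\theta m<m$ points.

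Each remaining step deals with one small layer and one square. We need a bijection $f$ from the cells of the layer which lack a colour in this square to the unused colours. These two sets have the same size, which is at least $m/2$. Let $S_e$ be the current point set of the clique of the cell $e$. Then $|S_e|\leq k+1$, and each point lies in at most $k+1$ of the sets $S_e$. Say $c$ is \emph{admissible} for $e$ if $c\notin S_e$ and $c$ forms no forbidden pair with a point of $S_e$. Each cell has $\tO(\theta^2m)$ inadmissible colours, and each colour is inadmissible for $\tO(\theta^2m)$ cells. By Hall's theorem, there is a bijection $f$ using only admissible colours.

Two cliques acquire the same new edge only if $f(e)\in S_{e'}$ and $f(e')\in S_e$, in which case we say $e$ and $e'$ \emph{clash}. Choose an admissible $f$ with as few clashes as possible, and suppose $e$ is in a clash. Consider interchanging $f(e)$ and $f(e')$, where $e'\neq e$. The result is admissible for all but $\tO(\theta^2m)$ choices of $e'$. Afterwards $e$ does not clash with $e'$, because $f(e')\notin S_{e'}$. It clashes with a third cell $e''$ only if $f(e'')\in S_e$ and $f(e')\in S_{e''}$, which excludes at most $(k+1)^2$ choices of $e'$. Similarly $e'$ clashes with $e''$ only if $f(e)\in S_{e''}$ and $f(e'')\in S_{e'}$, which excludes at most $(k+1)^2$ more. Any other $e'$ reduces the number of clashes. So $f$ has no clashes, as required.
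\end{proof}

A \emph{switch} in square $a$ of a filling consists of two sets of cells $T$ and $T'$, having colours $c$ and $c'$ respectively in that square, such that each of the other $k+1$ coordinates takes the same multiset of values on $T$ as on $T'$. Interchanging $c$ and $c'$ on these cells gives another filling. We say that the switch \emph{moves} the vector
\[
  \sum_{e\in T}[F(e)]-\sum_{e\in T'}[F(e)]
\]
from $c$ to $c'$. Switches on disjoint sets of cells can be made independently of each other. Let $\rho=\tO(\theta\lambda)$ be an integer bounding the coefficients in Proposition \ref{route}.

\begin{lem}\label{plant}
There is a packing of complete cliques which satisfies Lemma \ref{small}(i) and has the following properties.
\begin{enumerate}
\item[(i)] Each point lies in $\tO(\theta m)$ cliques.
\item[(ii)] For each large $D$, the number of covered cells of type $D$ is $\tO(\theta r_Dm)$.
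\item[(iii)] For each large $D$, each colour appears in each square on $\tO(\theta r_D)$ covered cells of type $D$.
\item[(iv)] For each square, each $v\in\cV$ and each arc $(c,c')$ of $\cC_m$, there are $\rho$ switches moving $v$ from $c$ to $c'$, and $\rho$ moving $v$ from $c'$ to $c$. All these switches are disjoint.
\end{enumerate}
\end{lem}
\begin{proof}
Start with the packing of Lemma \ref{small}, and add the switches one at a time. Suppose the next one is to move $v$ from $c$ to $c'$ in square $a$. Write $v$ as a sum of $t\geq k$ rectangles as in Lemma \ref{rect}, and place these in turn. If the $j$th has rows $y,y'$ and columns $z,z'$, name its cells
\[
  T_j=(y,z),\hspace{5mm}T_{j+t}=(y',z'),\hspace{5mm}T'_j=(y,z'),\hspace{5mm}T'_{j+t}=(y',z),
\]
with subscripts in $\Z_{2t}$. Each of these cells starts a new clique, in which $\phi(0)$ is its row and $\phi(1)$ is its column. We put $\phi(\beta_a)=c$ for the cells $T_i$, and $\phi(\beta_a)=c'$ for the cells $T'_i$. Note that $T_i$ has the same row as $T'_i$ and the same column as $T'_{i+t}$.

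Next fix distinct $d_b\in\Z_{2t}-\{0,t\}$ for the squares $b\neq a$. For each $b$ and $i$ in turn, choose one point to be $\phi(\beta_b)$ in the cliques of both $T_i$ and $T'_{i+d_b}$. We require all the points chosen for this switch to be distinct from each other and from $c$ and $c'$. In particular, these two cliques are disjoint until their common point is added. The sets $\{T_i\}$ and $\{T'_i\}$ now form the required switch. When all the switches are in place, complete all the cliques, one point at a time.

Each placement, and each single point, is chosen uniformly at random subject to the distinctness conditions and to every new edge lying outside the current graph $\Gamma$. We stop if the bound in (i) or (ii) is exceeded; the implied constants are fixed below. Until then, each choice is conditioned on an event of probability at least $1/2$. Indeed, a point need only avoid $\tO(\theta m)$ values, and a random cell of a given large type is diagonal or covered with probability $\tO(\theta)$.

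By Lemma \ref{rect}, the rectangles of the switches from or to a given colour have altogether
\begin{equation}\label{load}
  \tO(\rho r_D/\lambda)=\tO(\theta r_D)
\end{equation}
entries of type $D$. In particular, the process makes $\tO(\theta m^2)$ choices. Each choice changes the counts in (i)--(iii) by $\tO(1)$. By (\ref{chernoff}) and Lemma \ref{small}, it suffices to bound the sums of the conditional expectations of these changes.

For (i), a point is used as $c$ or $c'$ in $\tO(\theta m)$ cliques, by (\ref{load}). Each random choice selects it with probability $O(1/m)$.

For (ii), summing (\ref{load}) over the colours shows that the probabilities with which a given cell is selected in a placement add up to $\tO(\theta)$. So the cells of placements and their transposes contribute $\tO(\theta r_Dm)$. Every other new edge joins a known point to a newly chosen one, and each of its cells has type $D$ with probability $O(r_D/m)$. These contribute $\tO(\theta r_Dm)$ as well. The estimates so far do not depend on the stopping thresholds, which we can therefore fix so that the process is very unlikely to stop.

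For (iii), the colours assigned during placements contribute $\tO(\theta r_D)$, by (\ref{generic}) and (\ref{load}). In any other case where a large cell receives colour $c$, the last of its row, its column and that colour to be chosen is chosen as a single point. If this point is the colour, there are $\tO(\theta r_Dm)$ opportunities by (ii), each with probability at most $2/m$. Otherwise $c$ is already in the clique. There are then $\tO(\theta m)$ opportunities by (i), each with probability at most $2r_D/m$. This proves (iii).
\end{proof}

Fix this packing. Let $N_a(D,c)$ be the number of covered or diagonal cells of type $D$ with colour $c$ in square $a$. Thus $N_a(D,c)=r_D$ for small $D$, and $N_a(D,c)=\tO(\theta r_D)$ for large $D$. Completing the squares at random would leave errors $\tO(\theta r_D)$, which may be more than the switches can correct. We therefore bias the completion so as to cancel these errors to first order.

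Choose $L=\tO(1)$ with $L\geq q^2$, such that every complete graph on at least $L$ points has a filling. Put $\tau=2\lceil10\log m\rceil$ and $M=10^6\tau^2L^4$. Call a set $B$ of points \emph{clean} if the induced graph $\Gamma[B]$ has no edges, and \emph{crowded} if $\Gamma[B]$ has more than $\tau$ nonisolated vertices. A crowded set contains a forest with $\tau/2$ edges. So for $s=\tO(1)$, a uniformly random $s$-set is crowded with probability at most
\begin{equation}\label{crowded}
  \bigl(s^2\,\tO(\theta)\bigr)^{\tau/2}\leq m^{-10}.
\end{equation}

\begin{lem}\label{tilt}
Let $M\leq s<100M^2$ and $p_s=s(s-1)/m(m-1)$. To each uncrowded $s$-set $B$ we can assign a random filling of the complement of $\Gamma[B]$, so that the following holds. Let $B$ be a uniformly random $s$-set, and let $X_a(D,c)$ be the number of cells of type $D$ with colour $c$ in square $a$ of its filling, or $0$ if $B$ is crowded. Then for all $a$, all $c$ and all large $D$,
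\[
  \E X_a(D,c)=p_s\bigl(r_D-N_a(D,c)+\tO(\theta^2r_D)\bigr).
\]
\end{lem}
\begin{proof}
By Lemma \ref{lin}(i), there is a filling $\Phi$ of the complete graph on an $s$-set $B_0\supseteq\F_{q^2}$, whose restriction to $\F_{q^2}$ is given by $u+\beta_a(v-u)$. Take $\xi\in\F_{q^2}-\F_q$, and put $U=\F_q$ and $V=\xi+\F_q$. On $U\times V$, the filling consists of $k$ MOLS of order $q$. The $a$th of these has colour set $\beta_a\xi+\F_q$, which is disjoint from $U$ and $V$. For each $a$, choose two colours $c_0$ and $c_1$ in this set, and let $T$ and $T'$ be the sets of cells of $U\times V$ which carry them. Fix a cell $(u_0,v_0)\in T$. We obtain one switch for each square, and these can be made in any combination, since each just permutes the symbols of one of the MOLS on $U\times V$.

If $B$ is neither clean nor crowded, use any filling given by Lemma \ref{lin}(iii). If $B$ is clean, transport $\Phi$ by a uniformly random bijection $\iota:B_0\rightarrow B$, and make the switch in square $a$ with probability
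\[
  \tfrac12+w_a\bigl(F(\iota u_0,\iota v_0),\,\iota c_1\bigr).
\]
It remains to choose the functions $w_a$. Since $w_a$ affects only square $a$, we fix $a$ and drop the subscript.

We first bound the effect of the sets which are not clean. Let $D$ be large. Let $Y$ be the number of off-diagonal cells of type $D$ in $(B-\{c\})^2$ if $B$ contains $c$ and is not clean, and let $Y=0$ otherwise. Three distinct points $y,z,c$ lie in $B$ with probability $\tO(m^{-3})$. Given that they do, $B$ is clean with probability $1-\tO(\theta)$, unless two of them are adjacent in $\Gamma$. By Lemma \ref{plant}, this exception applies to $\tO(\theta r_Dm)$ of the cells $(y,z)$ of type $D$. Hence
\begin{equation}\label{dirty}
  \E Y=p_s\,\tO(\theta r_D).
\end{equation}

Define $b(D,c)$ by requiring that, when $w=0$,
\[
  \E X(D,c)=p_s\bigl(r_D-N(D,c)+b(D,c)\bigr).
\]
Then $b(D,c)=0$ for small $D$. Suppose for a moment that we treated every $B$ as clean. By symmetry, the colour of a cell $(y,z)$ would be uniform on the other $m-2$ points, and the expectation would be $p_s(r_D+O(1))$. This treatment changes $X(D,c)$ by at most $Y$. So (\ref{dirty}) gives $b(D,c)=\tO(\theta r_D)$.

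In a filling, the number of cells of colour $c$ is the degree of $c$. Thus, apart from the contribution of crowded sets,
\begin{eqnarray*}
  \sum_D\E X(D,c)&=&p_s(m-1-\deg_\Gamma c)\;=\;p_s\sum_D\bigl(r_D-N(D,c)\bigr),\\
  \sum_c\E X(D,c)&=&p_s\Bigl(r_Dm-\sum_cN(D,c)\Bigr).
\end{eqnarray*}
By (\ref{crowded}), it follows that $|\sum_Db(D,c)|\leq1$ and $|\sum_cb(D,c)|\leq1$. Now put
\[
  w(D,c)=-p_sm^2\,b(D,c)/r_D.
\]
Then $w=\tO(\theta)$, so the probabilities above lie in $[0,1]$. Moreover
\begin{equation}\label{avg}
  \frac1m\sum_cw(D,c)=\tO(1/m)\hspace{5mm}\text{and}\hspace{5mm}\sum_D\frac{r_D}{m}\,w(D,c)=\tO(1/m).
\end{equation}

Using $w$ in place of $0$ changes $\E X(D,c)$ by the expectation of
\[
  w\bigl(F(\iota u_0,\iota v_0),\iota c_1\bigr)\,\bigl(1_{\iota c_1=c}-1_{\iota c_0=c}\bigr)
  \Bigl(\sum_{e\in T}1_{F(\iota e)=D}-\sum_{e\in T'}1_{F(\iota e)=D}\Bigr)
\]
times the indicator that $B$ is clean. Here $\iota$ is a uniformly random injection $B_0\rightarrow\Z_m$. By (\ref{dirty}), omitting the last indicator causes an error $p_s\tO(\theta^2r_D)$.

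Expand the product into $4q$ terms. Each term depends on the images of $j\leq6$ points, and vanishes unless one specified cell has type $D$ and a further specified point maps to $c$. Of all $m^j$ maps on these points, $r_Dm^{j-2}$ satisfy this condition, and $O(m^{j-2})$ of those are not injective. So we may take the images to be independent and uniform, with an error $O(m^{-2})$ in each term.

In a term with $\iota c_0=c$, the point $\iota c_1$ occurs only in $w$. In a term with $\iota c_1=c$ and $e\neq(u_0,v_0)$, one of $\iota u_0$ and $\iota v_0$ occurs only in $w$. Averaging over this point and using (\ref{avg}), we see that all such terms are $\tO(r_D/m^3)$. The one remaining term is
\[
  w(D,c)\,r_D/m^2=-p_s\,b(D,c),
\]
which cancels $b$. The errors add up to $p_s\tO(\theta^2r_D+1)$, and $\theta^2r_D\geq1$.
\end{proof}

We can now construct the squares. The goodness of $G$ is used only in the last step.

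\begin{prop}\label{balanced}
Suppose $G$ is good, and either $h$ is odd or $[G'HK:H]$ is even. Then there are $k$ balanced MOLS.
\end{prop}
\begin{proof}
By Lemma \ref{lin}(ii), take a linear space on $\Z_m$ with line sizes in $[M,100M^2)$. Apply a uniformly random permutation $\sigma$ to it, and fill the uncrowded lines independently as in Lemma \ref{tilt}. By (\ref{crowded}), no line is crowded, except with probability $m^{-8}$. In that case the lines, the packing and the diagonal together give $k$ MOLS.

Fix $a$, $c$ and a large $D$. Let $Z$ be the number of cells of type $D$ which the lines give colour $c$ in square $a$. Only the lines through $c$ contribute. Condition on $\sigma^{-1}(c)$. A line of size $s$ through $c$ is then a uniformly random $s$-set containing $c$, so its expected contribution is $m/s$ times the expectation in Lemma \ref{tilt}. The numbers $p_sm/s=(s-1)/(m-1)$ add up to $1$ over these lines. Hence
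\[
  \E Z=r_D-N_a(D,c)+\tO(\theta^2r_D).
\]
Now $Z$ is determined by the rest of $\sigma$ and by one independent variable for each line. A change of the kind considered in Lemma \ref{mcd} affects at most two lines through $c$, and $Z\geq z$ is witnessed by at most $z$ lines. So that lemma applies with $b,r=\tO(1)$. Since $\sqrt{r_D}\leq\theta^{3/2}r_D$, there is an outcome with no crowded line in which
\[
  |Z+N_a(D,c)-r_D|\leq\theta r_D
\]
for all $a$, all $c$ and all large $D$.

Fix one of the squares. Let $e(c)(D)$ be the number of its cells of type $D$ and colour $c$, minus $r_D$. Then $e(c)$ vanishes on the small types, its coordinates have sum zero, and $\sum_ce(c)=0$. We claim that $e(c)\in\Lambda$. The images in $Q$ of the cosets indexing the rows of $F$ add up to
\[
  \omega=[G'HK:H]\sum_{x\in Q}x,
\]
and the same holds for the columns. So the images of the types of the cells of colour $c$ add up to $2\omega$. On the other hand $\sum_Dr_D\pi(D)=\omega$, as we see from the row $H$. Thus $\psi(e(c))=(0,\omega)$.

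The sum of the elements of an abelian group has order at most $2$, and is zero if the group is good. If $[G'HK:H]$ is even, then $\omega=0$. Otherwise $h$ is odd, so $G'HK$ has odd order. Then $Q$ is good because $G$ is, and again $\omega=0$. This proves the claim.

Write $e=\partial f$ as in Proposition \ref{route}. By Lemma \ref{plant}(iv), we can make switches which move $f(c,c')$ from $c$ to $c'$ for every arc $(c,c')$. This makes the square balanced. As the switches are disjoint, we can do this for all $k$ squares.
\end{proof}

Combining Propositions \ref{lift} and \ref{balanced}, and restoring the standing assumptions, gives the criterion that we will use.

\begin{cor}\label{crit}
There is an absolute constant $C$ with the following property. Let $G$ be a good group of order $n>1$, let $k\geq2$, and let $\lambda\geq(k\log n)^C$. Suppose $H$ and $K$ are subgroups of order $h$ such that
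\begin{enumerate}
\item[(i)] every double coset $HgK$ is $k$-split;
\item[(ii)] at most $n/\lambda$ elements $g\in G$ satisfy $[H:H\cap gKg^{-1}]<\lambda$;
\item[(iii)] $h$ is odd or $[G'HK:H]$ is even.
\end{enumerate}
Then $\mu(G)\geq k$.
\end{cor}

\section{Orthogonal Mates for Simple Groups}\label{sec:simple}
We begin with a result for arbitrary good groups.

\begin{thm}\label{rank}
There is an absolute constant $C'$ with the following property. Suppose $G$ is a good group of order $n$ and $k\geq2$. If $G$ has a noncyclic elementary abelian subgroup $A$ with $|A|\geq(k\log n)^{C'}$, then $\mu(G)\geq k$.
\end{thm}
\begin{proof}
Let $|A|=p^d$, where $d\geq2$, and put $h=p^{\lfloor(d+1)/3\rfloor}$. Then $|A|^{1/4}\leq h<|A|$. Choose subgroups $H$ and $K$ of order $h$ in $A$, uniformly and independently. For fixed $g$ and $K$, the group $gKg^{-1}$ has at most $2h/p$ subgroups of order $p$, and each lies in $H$ with probability at most $h/p^d$. Hence
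\[
  \Pr(H\cap gKg^{-1}\neq1)\leq2h^2/p^{d+1}\leq2/h.
\]
Also $H=K$ with probability at most $1/3$. By Markov's inequality, we can choose $H\neq K$ so that $H\cap gKg^{-1}=1$ for all but at most $4n/h$ elements $g$.

Apply Corollary \ref{crit} with $\lambda=h/4$, which is large enough for a suitable $C'$. Condition (i) holds by Lemma \ref{elab}, and we have just verified (ii). If $h$ is even, then $HK$ is a 2-subgroup of $G'HK$ properly containing $H$, which gives (iii).
\end{proof}

Corollary \ref{crit} also applies to abelian groups that are far from cyclic, even when their rank is small.

\begin{prop}\label{abelian}
Suppose $G$ is a good abelian group of order $n>1$ and exponent $d$, and $k\geq2$. If $n/d\geq(k\log n)^{C''}$, where $C''$ is a suitable absolute constant, then $\mu(G)\geq k$.
\end{prop}
\begin{proof}
Write $G=\Z_{d_1}\oplus\Z_{d_2}\oplus\cdots$, with $d_1=d$ and $d_{i+1}\mid d_i$. Let $H$ be the sum of the even-numbered factors, and let $K$ be a subgroup of the same order $h$ in the sum of the odd-numbered factors. Then $h^2\geq n/d$ and $H\cap K=1$. The entries $ug_Dv$ are distinct, so any $k$ MOLS of order $h$ split $D$, using a single class. Such squares exist by Proposition \ref{ces}. Since $[G'HK:H]=h$, Corollary \ref{crit} applies with $\lambda=h$.
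\end{proof}

Recall that $G$ is \emph{almost simple} if $S\subseteq G\subseteq\mathrm{Aut}(S)$ for some nonabelian simple group $S$. Such a group is good. Theorem \ref{rank} gives a polynomial bound for most of these groups, but two families need a different choice of subgroups.

\begin{lem}\label{psl}
There is $c>0$ such that $\mu(G)\geq|G|^c$ whenever $G$ is $PSL_2(p)$ or $PGL_2(p)$ and $p$ is a sufficiently large prime.
\end{lem}
\begin{proof}
Let $H=K$ be a Sylow $p$-subgroup. It has order $p$ and has $p+1$ conjugates, so $H\cap gKg^{-1}=1$ for all but $n/(p+1)$ elements $g$. By Lemma \ref{elab}, Corollary \ref{crit} applies with $\lambda=p>n^{1/3}$ and $k=\lceil n^c\rceil$, for any fixed $c<1/(3C)$.
\end{proof}

\begin{lem}\label{alt}
There is $c>0$ such that $\mu(G)\geq|G|^c$ whenever $G$ is $A_N$ or $S_N$ and $N$ is sufficiently large.
\end{lem}
\begin{proof}
Put $w=\lfloor N/8\rfloor$. Let $H$ be a copy of $S_{2w}$ acting diagonally on two disjoint copies of a set $X$ of size $2w$, and fixing the other points. Let $K$ be a copy of $S_{2w}$ acting in the same way on four copies of a set $Y$ of size $2w$. Both lie in $A_N=G'$, and $[A_N:H]$ is even.

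Let $S=H\cap gKg^{-1}$. Then $S$ acts faithfully on $X$, and also on $Y$ by way of $g^{-1}Sg\subseteq K$. Apart from fixed points, its action on all $N$ points is isomorphic both to two copies of $X$ and to four copies of $Y$. So each nontrivial transitive $S$-set occurs twice as often in $X$ as in $Y$. Hence $S$ moves at most $w$ points of $Y$, and $|S|$ divides $w!$.

Put $h_1=w!$ and $h_2=(2w)!/w!$. Both are multiples of $|S|$, and $[H:S]\geq h_2\geq w!$. Also $w!\geq n^{1/9}$ for large $N$. Let $k=\lceil n^c\rceil$ with $c$ small. Every double coset is $k$-split, by Proposition \ref{ces} and Lemma \ref{div}. So Corollary \ref{crit} applies with $\lambda=w!$.
\end{proof}

We now reach the main result.

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that $\mu(G)\geq|G|^c$ for every sufficiently large simple or almost simple group $G$.
\end{thm}
\begin{proof}
If $G$ has prime order $p$, then $\mu(G)=p-2$. Otherwise $S\subseteq G\subseteq\mathrm{Aut}(S)$ with $S$ nonabelian simple. By the classification, $|G|\leq|S|^2$, and $S$ is alternating or of Lie type once $|G|$ is large. Lemmas \ref{psl} and \ref{alt} cover the cases where $S$ is alternating or is $PSL_2(p)$ with $p$ prime.

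Let $S$ be any other group of Lie type, of characteristic $p$, untwisted rank $l$ and field parameter $q$. Then $|S|\leq q^{O(l^2)}$. The $p$-ranks of these groups are listed in \cite{GLS} Table 3.3.1. They show that $S$ has a noncyclic elementary abelian $p$-subgroup of order at least $q^{\delta l^2}$, where $\delta>0$ is absolute. For example, $PSL_d(q)$ has one of order $q^{\lfloor d^2/4\rfloor}$. The order of this subgroup is at least a fixed positive power of $|G|$, so Theorem \ref{rank} completes the proof.
\end{proof}

Proposition \ref{hp} covers the finitely many groups left out. So, after decreasing $c$, the Cayley table of every finite simple group $G$ other than $\Z_2$ belongs to a set of at least $|G|^c$ mutually orthogonal latin squares.

\end{document}
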